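# Ferrimagnetic ladders with bond-alternation: weak-coupling solution and a constraint on magnetic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-leg spin-$(s,S)$ ladders with columnar or staggered bond-alternation. For ferromagnetic rungs of any strength we prove that no ordered phase has a finite correlation length. This rules out the second gapless phase proposed by Langari, Abolfath and Martin-Delgado. For weak rungs we obtain an asymptotically exact solution that expands neither in $1/S$ nor in the alternation $\gamma$. The topological angle and the gap scale, including its prefactor, are given by ground-state and one-magnon data of a single leg. The columnar $(1/2,1)$ ladder is gapped at arbitrarily weak coupling, except on critical lines. One of these is $\gamma=0$, and at least one more reaches zero coupling at a point $0<\gamma_0<1$.

## I. Introduction

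Haldane traced the low-energy behavior of antiferromagnetic chains to the angle $\theta$ of the O(3) non-linear $\sigma$-model [1]. Bond-alternation changes $\theta$, and a transition occurs whenever it passes through $\pi$ [2]. A chain with two alternating spins behaves differently. It is ferrimagnetically ordered, with one quadratic magnon branch and a gap to the other modes [3].

Langari, Abolfath and Martin-Delgado [4] coupled two such chains with columnar (CBA) or staggered (SBA) bond-alternation. For ferromagnetic rungs their renormalization group gave a gapped phase and two gapless phases. The weak-coupling gapless phase had oppositely magnetized legs and a correlation length of about one lattice spacing.

A later Lanczos study moved the boundary between the gapless phases to zero rung coupling, but kept an extended gapless region for CBA [5]. For the uniform ladder, Refs. [6,7] argue that a critical antiferromagnet survives down to weak coupling. Alternating-spin ladders have been mapped to the $\sigma$-model at large spin [8], and ladders with ferromagnetic legs were treated in Ref. [9]. Recent work concerns the uniform ladder in a field [10].

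Two questions are left open by these studies.

- **Is the ordered phase excluded?** Known proofs of the absence of order assume a bounded susceptibility [11]. That bound comes from reflection positivity, which is not available when every leg bond joins unequal spins. Some one-dimensional models do order without a net moment [12].
- **What is the phase diagram at weak coupling?** The large-spin expansion is uncontrolled for spins $(1/2,1)$, and the correlation length turns out to be far beyond Lanczos sizes.

In this paper we exclude the ordered phase of Ref. [4] by a theorem valid at every ferromagnetic coupling. We answer the second question by a controlled asymptotic derivation, which uses standard results for the single chain and the $\sigma$-model.

Section II treats CBA and contains the theorem. Section III treats SBA. Section IV summarizes the results and their limits.

## II. Columnar bond alternation

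The ladder has an even number $N$ of rungs and periodic legs:

$$H=J\sum_{\alpha=1,2}\sum_n\big[1-(-1)^n\gamma_\alpha\big]\,\vec X_{\alpha,n}\cdot\vec X_{\alpha,n+1}+J'\sum_n\vec X_{1,n}\cdot\vec X_{2,n},\qquad J>0. \tag{1}$$

On odd rungs $\vec X_{1,n}$ is a spin $\vec\tau$ of size $s$ and $\vec X_{2,n}$ is a spin $\vec S$ of size $S>s$. On even rungs they are interchanged. CBA means $\gamma_1=\gamma_2=\gamma$, and SBA means $\gamma_1=-\gamma_2=\gamma$. We take $|\gamma|<1$ and write $\sigma=S-s$.

### A. The case $J'>0$

Every bond joins a $\tau$ to an $S$. The Lieb–Mattis theorem [13] gives total spin $\sigma N$, and the ground state is ferrimagnetically ordered [14]. The moment per rung is therefore exactly $\sigma$ throughout this region.

### B. The case $J'<0$

The Lieb–Mattis sublattices are now the odd and the even rungs, so the ground state is a unique singlet.

#### 1. Strong coupling

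For $|J'|\gg J$ the ladder becomes a bond-alternating chain of spin $S+s$ [4]. For spin $3/2$ this chain is critical at $\gamma=0$ and $|\gamma|\simeq0.43$, and gapped elsewhere [15].

#### 2. Weak coupling

Consider one leg, with cells $(\vec\tau_j,\vec S_j)$ of unit length. The bond inside a cell is $J_1=J(1+\gamma)$, and the bond between cells is $J_2=J(1-\gamma)$. We take as input that the leg has one gapless branch, $\omega\simeq Dk^2$, and that its other modes are gapped [3].

Let $|0\rangle$ be the ground state of maximal $S^z$ and $|k\rangle$ the one-magnon state. Besides $D$ we need four numbers:

$$m_S=\langle S^z_j\rangle,\qquad m_\tau=-\langle\tau^z_j\rangle,\qquad 
\frac{\langle k|S_j^-|0\rangle}{\langle k|\tau_j^-|0\rangle}=-\frac{m_S}{m_\tau}e^{-ikd}+O(k^2), \tag{2}$$

$$q=\lim_{l\to\infty}\sum_{j=1}^{l}\big(\langle\tau_j^z+S_j^z\rangle-\sigma\big). \tag{3}$$

Here $m_S-m_\tau=\sigma$, and $d$ is the fraction of a slow twist that falls inside the cell. The number $q$ is the excess moment at the end of a long open leg that starts with $\vec\tau_1$.

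**Effective action.** A slowly varying state of the leg is described by a unit vector $\vec n(y)$. By Eq. (2), to first order in gradients,

$$\vec S_j\to m_S\,\vec n(j+d/2),\qquad \vec\tau_j\to-m_\tau\,\vec n(j-d/2). \tag{4}$$

The energy density is $\frac12\sigma D(\partial_y\vec n)^2$.

Let $\Omega[\vec n]$ be the solid angle swept in time. With one time derivative and at most one gradient, rotation invariance allows only $\Omega$ and $\partial_y\Omega$ in the action. The second term merely shifts the range of integration of the first. An open leg of $L$ cells has spin $\sigma L$, so its Berry phase is

$$i\sigma\int_{1/2+X}^{L+1/2+X}dy\;\Omega[\vec n(y)] \tag{5}$$

for some offset $X$. Such a shift is invisible in linear response, but it changes the phase of a skyrmion [16].

To find $X$ we compute the total spin in two ways. The Noether charge of Eq. (5) is

$$\sigma\int_{1/2}^{L+1/2}\vec n\,dy+\sigma X\,[\vec n(L)-\vec n(0)].$$

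Alternatively, we add the moments (4) and the end moments $q\,\vec n(0)$ and $-q\,\vec n(L)$. This gives

$$\sigma\int_{1/2}^{L+1/2}\vec n\,dy+\big[\tfrac12(m_S+m_\tau)d-q\big][\vec n(L)-\vec n(0)].$$

Hence $\sigma X=\frac12(m_S+m_\tau)d-q$.

In CBA, leg 2 is the mirror image of leg 1, so its offset is $-X$. The two rungs of a cell couple $\vec n_1$ and $\vec n_2$ at equal $y$. To first order in $J'$ the energy density is

$$\mathcal E=\frac{\sigma D}{2}\sum_{\alpha}(\partial_y\vec n_\alpha)^2+\sigma\mu\,\vec n_1\cdot\vec n_2,\qquad \mu=\frac{2|J'|m_Sm_\tau}{\sigma}. \tag{6}$$

It varies on the length $\sqrt{D/\mu}$, so the gradient expansion is controlled when $\mu\ll D$.

Write $\vec n_{1,2}=\pm\vec n+\vec\ell/2\sigma$. The field $\vec\ell$ costs $\mu\ell^2/2\sigma$ and has the Berry term $i\vec\ell\cdot(\vec n\times\partial_t\vec n)$. The remaining Berry terms cancel except at the ends. There they leave $2i\sigma X(\Omega[\vec n(L)]-\Omega[\vec n(0)])=8\pi i\sigma XQ$, where $Q$ is the skyrmion number. Integrating out $\vec\ell$ gives

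$$\mathcal S=\frac1{2g}\int dy\,dt\,\Big[\frac1c(\partial_t\vec n)^2+c(\partial_y\vec n)^2\Big]+i\theta Q, \tag{7}$$

$$c=\sqrt{2\mu D},\qquad \frac1g=\frac{\sigma c}{\mu}=\sqrt{\frac{\sigma^3D}{|J'|m_Sm_\tau}},\qquad 
\boxed{\;\frac{\theta}{2\pi}=2(m_S+m_\tau)\,d-4q\;} \tag{8}$$

The coupling $g$ vanishes as $\sqrt{|J'|}$, so these expressions become exact as $J'\to0^-$ for any spins.

**Topological angle.** Equation (8) obeys an exact sum rule. Reflecting the leg about a site sends $\gamma$ to $-\gamma$. Thus $m_S$ and $m_\tau$ are even in $\gamma$, and $d(\gamma)+d(-\gamma)=1$.

Next take an open leg with $L$ cells and one extra $\tau$. Its spin is $\sigma L-s$ by the Lieb–Mattis theorem. Summing its local moments gives $\sigma L-m_\tau+q(\gamma)+q(-\gamma)$. Therefore $q(\gamma)+q(-\gamma)=m_\tau-s$, and

$$\theta(\gamma)+\theta(-\gamma)=4\pi(S+s). \tag{9}$$

As $\gamma\to1$ the cells decouple, and both $d$ and $q$ vanish. So $\theta$ runs continuously from $0$ at $\gamma=1$, through $2\pi(S+s)$ at $\gamma=0$, to $4\pi(S+s)$ at $\gamma=-1$.

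The model (7) has no long-range order. It is gapped unless $\theta=\pi$ mod $2\pi$, where it flows to the SU(2)$_1$ critical point [1,2,17]. Hence **at least $2(S+s)$ critical lines reach $J'=0$ inside $-1<\gamma<1$, and the regions between the critical lines are gapped.** For spins $(1/2,1)$ these include $\gamma=0$ and a pair $\pm\gamma_0$, determined by

$$2(m_S+m_\tau)\,d-4q=\tfrac12. \tag{10}$$

For classical spins $q=0$ and $d=(1-\gamma)/2$. Equation (8) then reduces to the familiar $\theta=2\pi(S+s)(1-\gamma)$.

The quantum value is quite different, as an expansion in $\lambda=J_2/J_1$ shows. An isolated $(1/2,1)$ cell has a doublet with $m_S=2/3$ and $m_\tau=1/6$, and a quartet $3J_1/2$ above it. Let $\vec T$ be the part of $\vec S$ that connects them; the corresponding part of $\vec\tau$ is $-\vec T$. In the doublet $\langle(T^x)^2\rangle=\frac23-\frac49=\frac29$, so the susceptibility of $T^x$ is $8/(27J_1)$.

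Tilting the two neighboring cells by $\pm\phi$ adds the term $J_2(m_S-m_\tau)\phi\,T^x$. This produces $\delta S^x=-\delta\tau^x=-\frac4{27}\lambda\phi$. The two moments then differ in tilt by $\frac4{27}(6-\frac32)\lambda\phi$, so $d=\frac23\lambda+O(\lambda^2)$. Since $q=O(\lambda^2)$,

$$\theta/2\pi=\tfrac{10}{9}\lambda+O(\lambda^2), \tag{11}$$

against $3\lambda$ classically. The linear term alone would put $\gamma_0$ at $0.38$. A cubic in $\gamma$ fitted to Eqs. (9) and (11) gives $0.55$. These two figures are only rough estimates, and a precise value requires evaluating Eq. (10) for one chain.

**Gap.** We fix the scale $\Lambda$ of the model (7) by matching its energy in a field to that of Eq. (6), following the method of Ref. [18]. The velocity is also renormalized, and this changes the prefactor. We therefore apply both a field $h$ and a twist $p$ about the field axis, with

$$\eta^2\equiv h^2-c^2p^2>0,\qquad \Lambda\ll\eta\ll\mu .$$

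The classical state is a spiral canted by the angle $h/2\mu$, with energy density $-\eta^2/2gc$. Put $a=h^2/4\mu^2$, $b=-c^2p^2/4\mu^2$ and $\epsilon=Dk^2$. To first order in $a$ and $b$, and apart from Doppler shifts odd in $k$, the normal modes are

$$\omega_1^2=\epsilon\,[\epsilon+2\mu(1-a+b)],\qquad \omega_2^2=(\epsilon+2\mu)\,[\epsilon+2\mu(a+b)].$$

Their zero-point energy is

$$\frac12\int\frac{dk}{2\pi}\big[\omega_1+\omega_2-2(\epsilon+\mu+\mu b)\big].$$

The subtraction is normal ordering. It is required because $D$ and $\mu$ are already the exact stiffness and first-order rung energy of the quantum legs. The integral converges without a lattice cutoff.

Set $\epsilon=2\mu x^2$. The change of the zero-point energy is $\mu^2/\pi c$ times

$$\int_{-\infty}^{\infty}\!dx\Big[|x|\sqrt{x^2+1-a+b}+\sqrt{(x^2+1)(x^2+a+b)}-2|x|\sqrt{x^2+1}-b\Big]
\simeq(a+b)\Big[\ln\frac4{\sqrt{a+b}}+\frac12\Big]-2b .$$

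The last form follows by splitting the range at a point $\sqrt{a+b}\ll|x|\ll1$ and expanding in $a,b$ beyond it. The total change of energy density is thus

$$\delta e=-\frac{\eta^2}{4\pi c}\Big[\frac{2\pi}g-\ln\frac{8\mu}\eta-\frac12\Big]+\frac{cp^2}{2\pi}. \tag{12}$$

For the $\sigma$-model with velocity $c_R$, the result of Ref. [19] and Lorentz invariance give

$$\delta e=-\frac{h^2-c_R^2p^2}{4\pi c_R}\Big[K(\eta)-\frac12\Big],\qquad \Lambda=\eta Ke^{-K}\,[1+O(1/K)]. \tag{13}$$

Here $K$ is $2\pi$ divided by the running $\overline{\rm MS}$ coupling. The gap at $\theta=0$ is $8\Lambda/e$ [19].

Comparing the coefficients of $h^2$ and $p^2$ in Eqs. (12) and (13) yields

$$c_R=c\Big(1+\frac g{2\pi}\Big),\qquad K(\eta)=\frac{2\pi}g+1-\ln\frac{8\mu}\eta .$$

The velocity can be checked independently. A Hartree–Fock decoupling of the rung term multiplies $\mu$ by

$$1-\frac1\sigma\int\frac{dk}{4\pi}\Big(\frac{\epsilon}{\sqrt{\epsilon(\epsilon+2\mu)}}-1\Big)=1+\frac g\pi,$$

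which gives the same $c_R$.

We obtain $\Lambda=8\mu(2\pi/g)e^{-2\pi/g-1}$, and the gap is

$$\boxed{\;\Delta=F(\theta)\,\Delta_0,\qquad \Delta_0=\frac{128\pi}{e^2}\,\sigma c\;e^{-2\pi/g}\,[1+O(g)]\;} \tag{14}$$

Here $F$ is the universal gap function of the model (7), with $F(0)=1$ and $F(\pi)=0$. Lattice terms and second-order rung terms change $1/g$ by a relative amount $O(g^2)$. Like two-loop terms, they enter only the $O(g)$ correction.

For the $(1/2,1)$ ladder near $\gamma=1$ we have $D=\frac29J_2$, $\mu=\frac49|J'|$ and $\theta\to0$. For $(1-\gamma)^3\ll|J'|/J\ll1-\gamma$, Eq. (14) becomes

$$\Delta\simeq\frac{256\pi}{9e^2}\sqrt{|J'|J(1-\gamma)}\;\exp\Big[-\pi\sqrt{J(1-\gamma)/|J'|}\Big]. \tag{15}$$

This region lies inside the gapless ferrimagnetic phase of Ref. [4].

At $\gamma=0$ the published values $m_S\simeq0.79$, $m_\tau\simeq0.29$ and $D\simeq0.37J$ [3] give $2\pi/g\simeq2.8\sqrt{J/|J'|}$. The length $c/\Delta_0$ is already a few hundred cells at $|J'|=0.1J$. Short ladders therefore look ordered.

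#### 3. Arbitrary coupling

The following result uses no field theory. Define the staggered spin

$$\vec O=\sum_n(-1)^{n+1}(\vec X_{1,n}+\vec X_{2,n}),$$

and let $\psi$ be the lowest state of $H-BO^z$ with $S^z_{\rm tot}=0$, where $0<B\le J$. Put

$$m(B)=\langle O^z\rangle/N,\qquad \Sigma(B)=\langle(O^y)^2\rangle/N .$$

**Theorem.** *For CBA or SBA, any spins, any $J'<0$ and any $|\gamma|<1$,*

$$\lim_{B\to0}\ \limsup_{N\to\infty}\ \frac{\langle\vec S_{\rm tot}^2\rangle}{N}=0. \tag{16}$$

*Consequently $m(B)^2/\Sigma(B)\to0$ in the same limit. If order survives as $B\to0$, the sum $\Sigma$ of the transverse correlations diverges.*

A finite correlation length would keep $\Sigma$ bounded. The leg order parameter $\tilde m=|m_1-m_2|$ of Ref. [4] is at most $m$, as shown below. The phase proposed there therefore does not exist. At $J'=0$ one has $\langle\vec S_{\rm tot}^2\rangle/N\to\sigma$, so the theorem holds up to the decoupled line and fails on it.

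The proof uses the valence-bond representation [20] and a local surgery in the spirit of Ref. [21]. Below, $C$ denotes constants that depend only on $J,J',\gamma,s,S$.

*Step 1: a Markov chain.* Split each spin into spins $1/2$, which we call spinors. Each rung has $\nu=2(S+s)$ of them. They are of type A on odd rungs and type B on even rungs.

Add a ferromagnetic bond between any two spinors of one site. On the states symmetric at every site this only adds a constant. Any two spinors of a rung are now joined by a ferromagnetic bond.

Use the basis $|0\rangle=\uparrow$, $|1\rangle=\downarrow$ on A, and $|0\rangle=\downarrow$, $|1\rangle=-\!\uparrow$ on B. A singlet is then $|00\rangle+|11\rangle$. The Hamiltonian is a constant minus $W=\sum_Uw_UU$, with $w_U>0$. The operators $U$ are of three kinds:

- $E_{ab}=(|00\rangle+|11\rangle)(\langle00|+\langle11|)$ on a leg bond;
- the exchange $T$ of two spinors in a rung;
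- the projector $|0\rangle\langle0|$ on one spinor, with $w_U=B$.

By the Perron–Frobenius theorem, the top eigenvector of $W$ in the sector $S^z_{\rm tot}=0$ is unique and positive. It is therefore symmetric at every site, and equals $\psi$.

Let $v$ be a partial pairing of A with B spinors. The state $|v\rangle$ has a singlet on each pair and $|0\rangle$ on each unpaired, or *free*, spinor. Each $U$ maps $|v\rangle$ to a positive multiple of another such state:

- $E_{ab}$ pairs $a$ with $b$ and pairs their former partners. A former partner with no counterpart becomes free.
- $T$ exchanges two spinors.
- The projector frees a spinor and its partner.

Let the move $U$ occur at the rate $w_U\langle\psi|U|v\rangle/\langle\psi|v\rangle$. These rates sum to the top eigenvalue of $W$. Choose a translation-invariant stationary distribution $P$. Stationarity says that $\sum_vP(v)|v\rangle/\langle\psi|v\rangle$ is a top eigenvector of $W$. Its overlap with $\psi$ is 1, so

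$$\psi=\sum_v\frac{P(v)}{\langle\psi|v\rangle}\,|v\rangle. \tag{17}$$

The overlap $\langle v'|v\rangle$ equals $2$ to the power of the number of closed loops formed by the two pairings. Inserting one $U$ changes that number by at most one. By Eq. (17), **every rate lies between $w_U/2$ and $2w_U$.**

The same picture shows that each local moment has the sign of the field on its site. This gives $\tilde m\le m$.

*Step 2: total spin.* The operator $S^+_{\rm tot}$ annihilates singlets and free A spinors, and it flips one free B spinor. Hence $\langle v'|S^-_{\rm tot}S^+_{\rm tot}|v\rangle$ is $\langle v'|v\rangle$ times the number of open strings that join a free B spinor of $v$ to one of $v'$. This number is at most the number of free spinors in $v$.

Call a spinor *$R$-long* if it is free or its partner is more than $R$ rungs away. Let $\rho_R$ be the mean number of $R$-long spinors per rung under $P$. Equation (17) gives, for every $R$,

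$$\langle\vec S_{\rm tot}^2\rangle/N\le\rho_R. \tag{18}$$

*Step 3: long spinors rarely touch.* Let $\kappa_R$ be the largest probability, over leg bonds, that both ends are $R$-long. For $R\ge3$ the moves change the number of $R$-long spinors as follows:

- Exchanges leave it fixed, and a projector raises it by at most 2.
- $E_{ab}$ lowers it by at least 2 if both $a$ and $b$ are long.
- $E_{ab}$ does not raise it if exactly one of them is long.
- If neither is long, $E_{ab}$ raises it by at most 2. An increase requires one of them to be $(R/3)$-long, because the new length is at most the sum of the old lengths plus one.

The mean change vanishes in the stationary state. Therefore

$$\kappa_R\le C\,(B+\rho_{R/3}-\rho_R). \tag{19}$$

*Step 4: long spinors can be brought together.* Let $Y'$ be an event that depends on the partners of at most three given spinors. Only a bounded number of moves can leave $Y'$, so its exit rate is at most $C$.

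Suppose that from every state of an event $Y$ some move $E$ or $T$ leads into $Y'$. The flow into $Y'$ equals the flow out, so $P(Y\setminus Y')\le CP(Y')$. Thus $P(Y)\le CP(Y')$, with a larger constant.

Now let $a$ on rung $x$ and $b$ on rung $x+r$ be of opposite type, and both $(R+r)$-long. Each is free or has its partner more than $R$ rungs from the block $[x,x+r]$. Call such a spinor *far*.

If $r\ge3$, choose a leg bond $(a_1,b_1)$ from rung $x$ to $x+1$, and a leg bond $(b_2,a_2)$ from $x+1$ to $x+2$. Apply four moves in turn:

1. Exchange $a$ and $a_1$, so that $a_1$ is far.
2. Apply $E_{a_2b_2}$, which pairs $a_2$ with $b_2$.
3. Exchange $b_2$ and $b_1$, so that $a_2$ is paired with $b_1$.
4. Apply $E_{a_1b_1}$, so that $a_2$ is far.

An exchange of a spinor with itself is omitted. Throughout, $b$ stays far, and each intermediate event involves at most three spinors.

Repeat until the two far spinors are on adjacent rungs, and then exchange them onto a leg bond. This shows that

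$$P\big(a\text{ and }b\text{ are }(R+r)\text{-long}\big)\le C^r\kappa_R. \tag{20}$$

*Step 5: both types are present.* A block of an even number $r$ of rungs has equally many A and B spinors. Those that are not $R_0$-long are paired inside the block, except within $R_0$ rungs of its ends. The numbers of $R_0$-long A and B spinors in the block thus differ by at most $2\nu R_0$.

Let $n$ and $n'$ be the numbers of $R_0$-long and $(R+r)$-long spinors in the block, with $R\ge R_0$. Each type then has at least

$$\tfrac12n-\nu R_0-(n-n')$$

spinors that are $(R+r)$-long. The smaller of the two counts is at most $\nu r$, and it vanishes unless both types occur. Taking expectations and using Eq. (20),

$$r\big(\rho_{R+r}-\tfrac12\rho_{R_0}\big)-\nu R_0\le(\nu r)^3C^r\kappa_R. \tag{21}$$

Take any sequence with $B\to0$ and $N\to\infty$, and pass to a subsequence along which every $\rho_R$ converges. The limits $\bar\rho_R$ decrease to some $\bar\rho$ as $R\to\infty$.

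By Eq. (19), the right side of Eq. (21) tends to zero if we let $R\to\infty$ after this limit. Letting next $r\to\infty$ gives $\bar\rho\le\bar\rho_{R_0}/2$. Finally $R_0\to\infty$ gives $\bar\rho\le\bar\rho/2$, so $\bar\rho=0$. Equation (18) now proves Eq. (16).

For the last statement we use the uncertainty relation, as in Ref. [22]. We have $[S^x_{\rm tot},O^y]=iO^z$ and $\langle(S^x_{\rm tot})^2\rangle=\frac12\langle\vec S_{\rm tot}^2\rangle$. Hence $m^2/\Sigma\le2\langle\vec S_{\rm tot}^2\rangle/N$. ∎

## III. Staggered bond alternation

### A. The case $J'>0$

The argument of Sec. II A does not depend on the pattern of alternation. The ladder is ferrimagnetic, with moment $\sigma$ per rung.

### B. The case $J'<0$

The theorem applies here as well. At strong coupling the ladder becomes a uniform chain of spin $S+s$ [4].

At weak coupling, leg 2 is a translate of leg 1, so both have the same offset $X$. By Eq. (4), the two rungs of a cell couple $\vec n_1(y)$ to $\vec n_2(y-d)$ and to $\vec n_2(y-1+d)$. The mean displacement is $1/2$.

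We shift the coordinate of leg 2 by this amount. The first-order gradient terms of the two rungs then cancel, and Eq. (6) is recovered. The two intervals in Eq. (5) are now displaced by $1/2$. Thus $c$ and $g$ are as in Eq. (8), while

$$\theta=2\pi(S-s)\pmod{2\pi}\qquad\text{for every }\gamma . \tag{22}$$

If $S-s$ is an integer, the weakly coupled ladder has the gap $\Delta_0$ of Eq. (14).

If $S-s$ is half-odd, as for $(1/2,1)$, the ladder is in the SU(2)$_1$ phase, just as at strong coupling. The legs appear magnetized only on scales below $c/\Delta_0$. This agrees with the Lieb–Schultz–Mattis argument [23]. A translation by one rung combined with exchange of the legs is a symmetry for every $\gamma$, and each rung carries half-odd spin.

## IV. Conclusion

We have proved that ferromagnetic rungs of any strength exclude an ordered phase with finite correlation length. The proof holds for all spins and both alternation patterns, and it needs neither reflection positivity nor a bound on the susceptibility.

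At weak coupling, Eqs. (8), (14) and (22) determine the phases and the gap scale from the properties of one quantum leg. For spins $(1/2,1)$ the SBA ladder is critical for all $\gamma$. The CBA ladder has no extended gapless phase in this limit. It is gapped except at $\gamma=0$ and on the lines given by Eq. (10).

Some points remain open. The theorem does not exclude order with an infinite correlation length. At weak coupling that possibility is removed by the $\sigma$-model derivation, which is asymptotic and is not a mathematical proof. The line ending at $\gamma_0$ presumably joins the strong-coupling transition at $\gamma\simeq0.43$, but we have not derived its course at intermediate coupling.
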